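\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_{q}}

\title[Boundary minimal $W$-algebras]{Classical freeness of boundary minimal $W$-algebras in low weight and modulo second derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
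\begin{abstract}
Kang, Lawrie, and Song conjectured that the boundary minimal
$W$-algebras $\cW_N(N,N+M)$ are classically free. For all coprime $N$
and $M$ we prove this up to conformal weight $2M+2$. After adjoining a
free boson, we also prove it in every weight modulo the second and
higher derivatives of the Miura generators. The full conjecture is not
proved here.
\end{abstract}
\maketitle

\section{Introduction}

Null vectors of a vertex algebra give rise to polynomial relations
among its generators and their derivatives. Some of these relations
are visible in Zhu's $C_2$-algebra, which forgets the derivatives.
Others may appear only at a higher order. Deciding whether the second
kind occurs is a problem in commutative algebra, and it is closely tied
to identities of Rogers--Ramanujan type and to the behavior of
conformal blocks when marked points collide.

For a finitely strongly generated vertex algebra $V$, let
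$R_V=V/C_2(V)$, and let $F^\bullet V$ be the Li filtration. The
inclusion of $R_V$ into $\gr^FV$ extends to a surjection of
differential algebras
\begin{equation}\label{eq:pi}
 \pi_V:J_\infty R_V\twoheadrightarrow\gr^FV,
\end{equation}
whose source is the arc algebra of $R_V$ \cite{Li,AraC2}. Following
\cite{EH,AEH}, one says that $V$ is \emph{classically free} when
$\pi_V$ is injective.

Among the Virasoro minimal models, exactly those in the boundary
series $(2,2r+1)$ have this property \cite{EH}. The underlying
computation goes back to Feigin and Frenkel \cite{FF}, who proved that
certain coinvariants of these models keep their Verlinde dimension
under collisions. Its interpretation by arc spaces is due to Bruschek,
Mourtada, and Schepers \cite{BMS}.

We consider the analogue of this series in arbitrary rank, namely the
simple principal $W$-algebras
\begin{equation}\label{eq:family}
 W=\cW_k(\fsl_N),\qquad k=-N+\frac N{N+M},\qquad
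 N,M\geq2,\quad\gcd(N,M)=1.
\end{equation}
They are the chiral algebras proposed for the $(A_{N-1},A_{M-1})$
Argyres--Douglas theories \cite{CS}. Kang, Lawrie, and Song conjectured
that the Schur indices of these theories are Hilbert series of arc
algebras, which for \eqref{eq:family} amounts to classical freeness
\cite{KLS1,KLS2}. Their evidence consists of series computations and
of syzygies found in the first jet scheme. The algebra $R_W$ itself is
known, by a theorem of Arakawa and Yan \cite{AY}. Some caution is
needed, however. Arakawa and Dai recently showed that a subregular
$W$-algebra at a boundary level is not classically free, and there the
kernel of \eqref{eq:pi} first appears in weight $45/2$ \cite{AD2}.

We do not settle the conjecture for \eqref{eq:family}. We prove two
parts of it, both uniform in $N$ and $M$. The first one is the
following.

\begin{theorem}\label{thm:main}
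For every $W$ in \eqref{eq:family}, the map
$\pi_W:J_\infty R_W\to\gr^FW$ is bijective in each conformal weight
at most $2M+2$.
\end{theorem}

The relations of $R_W$ begin in weight $M+1$. No restriction is placed
on the number of derivatives. The weight $2M+3$ is the first one at
which a product of two numerator factors contributes to the vacuum
character \eqref{eq:character}.

The second result has no bound on the weight. Let $V=W\otimes\cH$,
where $\cH$ is the Heisenberg vertex algebra of rank one, and let
$U_1,\dots,U_N$ be the Miura generators of $V$. Classical freeness of
$V$ is equivalent to that of $W$. We write $H_E(q)$ for the Hilbert
series of a space $E$ graded by conformal weight, and
$[n]_q=(1-q^n)/(1-q)$.

\begin{theorem}\label{thm:lines}
Let $\mathfrak d\subset J_\infty R_V$ be the ideal generated by
$\partial^nU_i$ for $1\leq i\leq N$ and $n\geq2$. Then $\pi_V$ induces
an isomorphism
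\[
 J_\infty R_V/\mathfrak d\xrightarrow{\ \sim\ }\gr^FV/\pi_V(\mathfrak d).
\]
Moreover, for
$C=(U_1)_{(-1)}V+\sum_{i=1}^N\sum_{n\geq3}(U_i)_{(-n)}V$ we have
\begin{equation}\label{eq:Gamma}
 H_{V/C}(q)=\Gamma(q):=\frac1{[N]_q}\sum_{j=0}^Mq^{2j}
 \qbinom{j+N-1}{N-1}\qbinom{M-j+N-1}{N-1}.
\end{equation}
In particular, $\dim V/C=\frac1N\binom{M+2N-1}{2N-1}$.
\end{theorem}

The term $j=0$ of \eqref{eq:Gamma} is the Hilbert series of $R_W$. The
dimension of $V/C$ is a sum of fusion coefficients of $W$. Thus
Theorem~\ref{thm:lines} is also a statement of Feigin--Frenkel type in
every rank: the Verlinde dimension survives the collision of two
arbitrary punctures with one simple puncture.

Both proofs rest on one estimate. Modulo $\mathfrak d$, an arc is a
pencil of polynomials $A+tB$ for which $(A+tB)^{M/N}$ is again a
polynomial. After adjoining the roots $x_a$ of $A$, we filter the
coordinate ring of such pencils by monomials in the Newton coefficients
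of $B$. Each successive quotient is bounded by a complete intersection,
whose equations are coefficients of $\prod_a(x-x_a)^{M/N-\mu_a}$. For
Theorem~\ref{thm:main} we compare the resulting bound with the vacuum
character. For Theorem~\ref{thm:lines} we construct enough three-point
functionals to attain it.

The comparison of a degenerate arc algebra with a boundary character is
the method of \cite{EH,AD1}, and lower bounds by conformal blocks are
used in \cite{FF,GN}. For $\mu=0$ our complete intersection is the one
studied by Gorsky \cite{Gor}. Integrands with unequal exponents occur
in the work of Feigin, Wang, and Yoshinaga on multiarrangements
\cite{FWY}. The simple-pole property in Lemma~\ref{lem:pole} is
familiar from the AGT correspondence; see \cite{Neg}.

Section~\ref{sec:arc} fixes notation and introduces the algebra of
pencils. Section~\ref{sec:filtration} constructs the filtration, and
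Section~\ref{sec:bound} evaluates the bound that it gives. The
three-point functionals are built in Section~\ref{sec:blocks}. The two
theorems are proved in Section~\ref{sec:proofs}.

\section{The arc algebra and its linear truncation}\label{sec:arc}

Throughout, $p=N+M$ and $\theta=M/N$. Inequalities between power series
are coefficientwise, and $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$.

\subsection{The Miura generators}

Let $\bar J_1,\dots,\bar J_N$ be Heisenberg fields with sum zero and
\[
 \bar J_a(z)\bar J_b(w)\sim\frac{(k+N)(\delta_{ab}-1/N)}{(z-w)^2}.
\]
Let $h$ generate $\cH$, and put $J_a=\bar J_a+h$. We identify the
vertex algebra generated by these fields with the ring of differential
polynomials in them. The field attached to a monomial is the fully
normally ordered product, with all nonnegative modes on the right.
With $\alpha=k+N-1$, define $\bar U_i$ and $U_i$ by
\begin{equation}\label{eq:miura}
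\begin{aligned}
 (\alpha\partial+\bar J_1)\cdots(\alpha\partial+\bar J_N)
 &=\sum_{i=0}^N\bar U_i\,(\alpha\partial)^{N-i},\\
 (\alpha\partial+J_1)\cdots(\alpha\partial+J_N)
 &=\sum_{i=0}^NU_i\,(\alpha\partial)^{N-i}.
\end{aligned}
\end{equation}
The elements $\bar U_2,\dots,\bar U_N$ freely generate the universal
$W$-algebra $\cW^k(\fsl_N)$ \cite{FL,AM}. The second operator in
\eqref{eq:miura} equals $\sum_i\bar U_i(\alpha\partial+h)^{N-i}$. Hence
$U_1=Nh,U_2,\dots,U_N$ strongly generate $\cW^k(\fsl_N)\otimes\cH$. We
use the same letters for their images in $V$. The conformal weight of
$U_i$ is $i$.

Let $\bar a_i\in R_W$ and $a_i\in R_V$ be the classes of $\bar U_i$ and
$U_i$. The polynomials
\[
 \bar A(x)=x^N+\sum_{i=2}^N\bar a_ix^{N-i},\qquad
 A(x)=x^N+\sum_{i=1}^Na_ix^{N-i}
\]
are related by $A(x)=\bar A(x+h)$.

\subsection{The defining relations}

For a monic polynomial $P$ of degree $N$ over a commutative
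$\C$-algebra, we define $P^\theta=x^M(P/x^N)^\theta$ by the binomial
series. It is a Laurent series in $x^{-1}$.

\begin{lemma}\label{lem:polynomial}
If $[x^{-i}]P^\theta=0$ for $1\leq i\leq N-1$, then $P^\theta$ is a
polynomial.
\end{lemma}
\begin{proof}
Write $P^\theta=Q+E$, where $Q$ is a polynomial and $E=O(x^{-N})$. The
equation $P(P^\theta)'=\theta P'P^\theta$ gives
\[
 PQ'-\theta P'Q=-(PE'-\theta P'E).
\]
The left side is a polynomial and the right side is $O(x^{-1})$, so
both vanish. If $E$ had a nonzero leading term $ex^{-n}$, the right
side would have the nonzero leading coefficient $(n+M)e$. Hence $E=0$.
\end{proof}

The algebra $W$ is the principal Drinfeld--Sokolov reduction of
$L_k(\fsl_N)$ \cite{AraW}. By \cite[Theorems~1 and~2]{AY}, recalled in
\cite[Sections~2--4]{AD2}, $R_W$ is the Jacobi ring of the restriction
of $X\mapsto[x^{-1}]\det(x-X)^{p/N}$ to the principal slice. In our
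coordinates this function is, up to sign, $[x^{-1}]\bar A^{p/N}$. Its
derivative with respect to $\bar a_i$ is a nonzero multiple of
$[x^{i-N-1}]\bar A^\theta$. Therefore
\[
 R_W=\C[\bar a_2,\dots,\bar a_N]\big/
 \bigl([x^{-i}]\bar A^\theta\mid1\leq i\leq N-1\bigr).
\]
By Lemma~\ref{lem:polynomial}, these relations are unaffected by a
translation of $x$. Since $R_V=R_W[h]$, we obtain
\begin{equation}\label{eq:RV}
 R_V=\C[a_1,\dots,a_N]\big/\bigl([x^{-i}]A^\theta\mid1\leq i\leq N-1\bigr).
\end{equation}

Put $a_{i,n}=\partial^na_i/n!$, an element of weight $i+n$, and
\[
 A(x,t)=x^N+\sum_{i=1}^N\sum_{n\geq0}a_{i,n}t^nx^{N-i}.
\]
The relations of $J_\infty R_V$ say that the coefficients of
$x^{-1},\dots,x^{1-N}$ in $A(x,t)^\theta$ vanish identically in $t$.

\subsection{The algebra of pencils}

Define
\begin{equation}\label{eq:G}
 G=J_\infty R_V\big/\bigl(\mathfrak d+(a_{1,0})\bigr).
\end{equation}
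Over $G$ we have $A(x,t)=A+tB$, where $a_1=0$ in $A$ and
$B=\sum_{i=1}^Nb_ix^{N-i}$ with $b_i=a_{i,1}$. Besides the conformal
grading, $G=\bigoplus_jG_j$ is graded by the degree in the $b_i$.

Homogeneous lifts of a basis of $G$ generate $J_\infty R_V$ as a module
over the polynomial ring in $a_{1,0}$ and the $a_{i,n}$ with $n\geq2$.
Consequently,
\begin{equation}\label{eq:free}
 H_{J_\infty R_V}(q)\leq H_G(q)\,\Pi(q),\qquad
 \Pi(q):=\frac1{1-q}\prod_{i=1}^N\prod_{n\geq2}\frac1{1-q^{i+n}}.
\end{equation}

\begin{lemma}\label{lem:algebra}
Put $y=B/A\in G((x^{-1}))$. Then $A^\theta g\in G[x]$ for every $g$ in
the subalgebra $G[x,y]$ of $G((x^{-1}))$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:polynomial} to $A+tB$ over $G[t]$. It shows that
\[
 (A+tB)^\theta=\sum_{j\geq0}\binom\theta jt^jA^\theta y^j
\]
is a polynomial in $x$. As $\theta$ is not an integer, no binomial
coefficient vanishes. Hence $A^\theta y^j\in G[x]$ for all $j$, and the
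assertion follows by $G[x]$-linearity.
\end{proof}

\section{The root filtration and its quotients}\label{sec:filtration}

\subsection{Newton coordinates}

Let $S=\C[x_1,\dots,x_N]/(x_1+\dots+x_N)$, with each $x_a$ of weight
one. The factorization $A=\prod_a(x-x_a)$ makes $S$ a free
$\C[a_2,\dots,a_N]$-module of graded rank $[N]_q!=[1]_q\cdots[N]_q$. Set
\[
 \widetilde G=S\otimes_{\C[a_2,\dots,a_N]}G,\qquad\text{so that}\qquad
 H_{\widetilde G}(q)=[N]_q!\,H_G(q).
\]
Introduce $c_1,\dots,c_N$ by
\[
 B=\sum_{a=1}^Nc_a\,(x-x_{a+1})\cdots(x-x_N).
\]
The change from the $b_i$ to the $c_a$ is $S$-linear and unitriangular.
Thus $\widetilde G$ is a quotient of $S[c_1,\dots,c_N]$, and $c_a$ has
weight $a+1$. For $1\leq a\leq N$ define
\begin{equation}\label{eq:z}
 z_a=\sum_{b=a}^N\frac{c_b}{(x-x_a)(x-x_{a+1})\cdots(x-x_b)},
\end{equation}
expanded in $x^{-1}$. Then
\begin{equation}\label{eq:recursion}
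 z_1=y,\qquad z_{a+1}=(x-x_a)z_a-c_a\quad(1\leq a<N).
\end{equation}

\subsection{The filtration}

For $\mu\in\Z_{\geq0}^N$, write $|\mu|=\sum_a\mu_a$ and
$c^\mu=\prod_ac_a^{\mu_a}$. Order the monomials of a fixed degree $j$
lexicographically, with $c_1>\dots>c_N$. The $S$-submodules
\[
 \widetilde G_{\leq\mu}=\sum_{|\nu|=j,\ \nu\leq\mu}Sc^\nu\qquad(|\mu|=j)
\]
form a finite graded filtration of $\widetilde G_j$. Let
$\mathcal Q_\mu=\widetilde G_{\leq\mu}/\widetilde G_{<\mu}$. This is a
cyclic $S$-module, generated by $c^\mu$. Put
\begin{equation}\label{eq:Fmu}
 F_\mu=A^\theta\prod_{a=1}^N(x-x_a)^{-\mu_a}
 =x^{M-|\mu|}+\cdots\in S((x^{-1})),\qquad
 f_{\mu,i}=[x^{-i}]F_\mu.
\end{equation}
The element $f_{\mu,i}$ is homogeneous of weight $M-|\mu|+i$.

\begin{proposition}\label{prop:annihilator}
For every $\mu$ and every $i\geq1$, the element $f_{\mu,i}$ annihilates
$\mathcal Q_\mu$.
\end{proposition}
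\begin{proof}
By \eqref{eq:recursion}, every $z_a$ lies in $\widetilde G[x,y]$.
Lemma~\ref{lem:algebra} therefore gives
\begin{equation}\label{eq:relation}
 [x^{-i}]\,A^\theta z_1^{\mu_1}\cdots z_N^{\mu_N}=0
 \quad\text{in }\widetilde G\qquad(i\geq1).
\end{equation}
By \eqref{eq:z}, $z_a$ is the sum of $c_a/(x-x_a)$ and a linear
combination of $c_{a+1},\dots,c_N$. So the left side of
\eqref{eq:relation} is $f_{\mu,i}c^\mu$ plus an $S$-linear combination
of smaller monomials of the same degree.
\end{proof}

\subsection{The complete intersections}

\begin{lemma}\label{lem:regular}
If $|\mu|\leq M$, then $f_{\mu,1},\dots,f_{\mu,N-1}$ is a regular
sequence in $S$.
\end{lemma}
\begin{proof}
These are $N-1$ homogeneous elements of positive degree in a polynomial
ring in $N-1$ variables. It suffices to show that the origin is their
only common zero.

At a common zero we have $F_\mu=Q+O(x^{-N})$, where $Q\in\C[x]$ is
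monic of degree $M-|\mu|$. Moreover,
\[
 AF_\mu'=DF_\mu,\qquad D=\sum_{a=1}^N(\theta-\mu_a)\frac A{x-x_a},
\]
and $\deg D\leq N-1$. Hence the polynomial $AQ'-DQ$ is $O(x^{-1})$, so
it is zero. This gives
\[
 \frac{Q'}Q=\sum_{a=1}^N\frac{\theta-\mu_a}{x-x_a}.
\]
The residues on the left are integers. If a root of $A$ has
multiplicity $n$, it follows that $n\theta\in\Z$. Since $\gcd(N,M)=1$,
we get $n=N$. Thus all the $x_a$ are equal, and they vanish because
their sum is zero.
\end{proof}

\section{The Hilbert-series bound}\label{sec:bound}

\subsection{Summing the quotients}

\begin{proposition}\label{prop:bound}
With $\Gamma$ as in \eqref{eq:Gamma}, we have
\begin{equation}\label{eq:bound}
 [N]_q!\,H_G(q)\leq[N]_q!\,\Gamma(q),\qquad
 \dim G\leq\frac1N\binom{M+2N-1}{2N-1}.
\end{equation}
If the second inequality is an equality, then $H_G=\Gamma$.
\end{proposition}
\begin{proof}
For $|\mu|=M+1$, equation \eqref{eq:Fmu} gives $f_{\mu,1}=1$, so
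$\mathcal Q_\mu=0$ by Proposition~\ref{prop:annihilator}. Hence
$\widetilde G_{M+1}=0$. Since $\widetilde G$ is generated over $S$ in
degree one, $\widetilde G_j=0$ for all $j>M$.

For $|\mu|=j\leq M$, Proposition~\ref{prop:annihilator} and
Lemma~\ref{lem:regular} give
\[
 H_{\mathcal Q_\mu}(q)\leq q^{\sum_a(a+1)\mu_a}\prod_{i=1}^{N-1}[M-j+i]_q.
\]
We have
\[
 \sum_{|\mu|=j}q^{\sum_a(a+1)\mu_a}=q^{2j}\qbinom{j+N-1}{N-1},\qquad
 \prod_{i=1}^{N-1}[M-j+i]_q=[N-1]_q!\qbinom{M-j+N-1}{N-1}.
\]
Summing over $\mu$ proves the first inequality. Both of its sides are
polynomials. Setting $q=1$ and using
\[
 \sum_{j=0}^M\binom{j+N-1}{N-1}\binom{M-j+N-1}{N-1}=\binom{M+2N-1}{2N-1}
\]
proves the second. Finally, a coefficientwise inequality between two
polynomials with the same value at $q=1$ is an equality.
\end{proof}

\subsection{Expansion of the bound}

Let
\[
 Z(q)=\prod_{i=1}^N\prod_{n\geq0}\frac1{1-q^{i+n}}
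\]
be the character of $\cW^k(\fsl_N)\otimes\cH$.

\begin{lemma}\label{lem:expansion}
Modulo $q^{2M+3}$,
\begin{equation}\label{eq:expansion}
 \Gamma(q)\Pi(q)\equiv Z(q)\bigl(1-q^{M+1}[N-1]_q[N+1]_q\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Put $\eta_j=\qbinom{j+N-1}{N-1}$. The definitions give
\[
 \Gamma\,\Pi=Z\cdot(q^2;q)_N\cdot\Sigma,\qquad
 \Sigma:=\sum_{j=0}^Mq^{2j}\eta_j\,(q^{M-j+1};q)_{N-1}.
\]
For $j\leq M$ we have
\[
 (q^{M-j+1};q)_{N-1}=1-q^{M-j+1}[N-1]_q+O(q^{2(M-j)+3}).
\]
Therefore
\[
 \Sigma\equiv\sum_{j=0}^M\eta_j\bigl(q^{2j}-q^{M+j+1}[N-1]_q\bigr)
 \pmod{q^{2M+3}}.
\]
The sum may be extended to all $j\geq0$. Indeed, for $j=M+1$ the
bracket is $q^{2M+2}(1-[N-1]_q)=O(q^{2M+3})$, and for $j\geq M+2$ both
of its terms are $O(q^{2M+3})$. The $q$-binomial theorem
$\sum_j\eta_jz^j=1/(z;q)_N$ now yields
\[
 \Sigma\equiv\frac1{(q^2;q)_N}-\frac{q^{M+1}[N-1]_q}{(q;q)_N}.
\]
Since $(q^2;q)_N/(q;q)_N=[N+1]_q$, we obtain \eqref{eq:expansion}.
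\end{proof}

\section{The three-point functionals}\label{sec:blocks}

This section is needed only for Theorem~\ref{thm:lines}. We prove that
$\dim V/C$ is at least the number in \eqref{eq:bound}.

\subsection{Modules and fusion rules}

Let $P_+^M$ be the set of dominant integral weights of $\fsl_N$ of
level $M$. We describe such a weight by its affine Dynkin labels
$(n_a)_{a\in\Z/N}$, where $n_a\geq0$ and $\sum_an_a=M$. We use the
following known facts.

\begin{enumerate}
\item For $\lambda\in P_+^M$, consider the Fock module of the
$\bar J_a$ with highest weight $-(k+N)\lambda$. Its highest weight
vector generates a $\cW^k(\fsl_N)$-module whose simple quotient
$L(\lambda)$ is a $W$-module. We have $L(\lambda)\cong L(\lambda')$ if
and only if the labels of $\lambda$ and $\lambda'$ differ by a rotation
\cite{FKW,AraRat}. The top space of $L(\lambda)$ is one dimensional,
and the eigenvalues of the zero modes of the generators on it determine
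the module \cite{AraW}.

\item If $\nu$ occurs in the level $M$ fusion product of $\lambda'$ and
$\lambda$, then there is a nonzero intertwining operator of type
$\binom{L(\nu)}{L(\lambda')\ L(\lambda)}$ \cite{FKW,Cre}.

\item For $0\leq j\leq M$, the fusion product of $j\omega_1$ and
$\lambda=(n_a)$ is the sum of the weights $(n_a-m_a+m_{a-1})_a$, taken
over all $(m_a)$ with $0\leq m_a\leq n_a$ and $\sum_am_a=j$. This is
the Pieri rule; see \cite{GW}.
\end{enumerate}

Let $\mathcal T$ be the set of triples $(\lambda,j,\nu)$ such that
$\lambda\in P_+^M$ lies in the root lattice, $0\leq j\leq M$, and $\nu$
occurs in the fusion product of $j\omega_1$ and $\lambda$. Let
$\mathcal F_\gamma$ be the Fock module of $\cH$ on which $h_{(0)}$ acts
by $\gamma$. To each triple we attach the simple $V$-modules
\begin{equation}\label{eq:modules}
 P_1=L(\lambda)\otimes\mathcal F_{2j/p},\qquad
 P_2=L(j\omega_1)\otimes\mathcal F_{-j/p},\qquad
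 P_3=L(\nu)\otimes\mathcal F_{j/p}.
\end{equation}
Choose nonzero top vectors $v_1\in P_1$ and $v_2\in P_2$, and a nonzero
top vector $v_3^*$ of the graded dual $P_3^*$. Write $\epsilon_i(P_s)$
for the eigenvalue of the zero mode $(U_i)_{(i-1)}$ on the top of $P_s$.

\begin{lemma}\label{lem:count}
We have $|\mathcal T|=\frac1N\binom{M+2N-1}{2N-1}$. A triple is
determined by the numbers $\epsilon_i(P_1)$ and $\epsilon_i(P_3)$,
$1\leq i\leq N$.
\end{lemma}
\begin{proof}
Rotation by one step changes the class of a level $M$ weight modulo the
root lattice by $\pm M$. As $\gcd(N,M)=1$, each rotation orbit has $N$
elements and meets each class exactly once.

Two tuples $(m_a)$ in (3) that give the same weight differ by a
constant. They have the same sum, so they are equal. There are
$\binom{M+2N-1}{2N-1}$ pairs $(n,m)$ with $\sum_an_a=M$ and
$0\leq m_a\leq n_a$. The number of choices of $m$ is unchanged when $n$
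is rotated. This proves the formula for $|\mathcal T|$.

By (1), the given eigenvalues determine $P_1$ and $P_3$. Hence they
determine $j$ and the rotation orbits of $\lambda$ and $\nu$. The
classes of $\lambda$ and $\nu$ are those of $0$ and $j\omega_1$, so the
two weights are determined as well.
\end{proof}

\begin{lemma}\label{lem:pole}
We have $(U_i)_{(n)}v_2=0$ for all $i$ and all $n\geq1$.
\end{lemma}
\begin{proof}
Since $k+N=N/p$, the vector $v_2$ is the image of a Fock highest weight
vector $v$ satisfying
\[
 (J_1)_{(0)}v=-\frac{Nj}p\,v,\qquad(J_a)_{(0)}v=0\quad(a\geq2).
\]
In \eqref{eq:miura} the factor containing $J_1$ stands on the far left.
Hence each monomial of $U_i$ contains $J_1$ at most once, and contains
no derivative of $J_1$. On $v$, the nonnegative modes of $J_a(z)$ act
by zero for $a\geq2$, and by a multiple of $z^{-1}$ for $a=1$.
Therefore $U_i(z)v$ has at most a simple pole.
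\end{proof}

By (2), tensored with the usual intertwining operator between Fock
modules, there is a nonzero intertwining operator $\cY$ of type
$\binom{P_3}{P_2\ P_1}$.

\begin{lemma}\label{lem:nonzero}
We have $\langle v_3^*,\cY(v_2,1)v_1\rangle\neq0$.
\end{lemma}
\begin{proof}
Put $\beta(u^*,u)=\langle u^*,\cY(v_2,1)u\rangle$, and let modes act on
$P_3^*$ from the right. By Lemma~\ref{lem:pole} and the commutator
formula, $[(U_i)_{(n)},\cY(v_2,1)]=\cY((U_i)_{(0)}v_2,1)$ does not
depend on $n$. Hence, for every $n\in\Z$,
\begin{equation}\label{eq:move}
 \beta(u^*(U_i)_{(n)},u)-\beta(u^*,(U_i)_{(n)}u)
 =\beta(u^*(U_i)_{(i-1)},u)-\beta(u^*,(U_i)_{(i-1)}u).
\end{equation}
Grade $P_1$ and $P_3^*$ by the degree above the top. These modules are
simple and the $U_i$ are strong generators. So the positive-degree part
of $P_1$ is spanned by the vectors $(U_i)_{(n)}u$ with $n<i-1$, and
that of $P_3^*$ by the vectors $u^*(U_i)_{(n)}$ with $n>i-1$. In either
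case \eqref{eq:move} expresses the corresponding value of $\beta$
through values of smaller total degree.

If $\beta(v_3^*,v_1)=0$, induction gives $\beta=0$, that is,
$\cY(v_2,z)=0$. Since $v_2$ generates $P_2$, this forces $\cY=0$, a
contradiction.
\end{proof}

\subsection{The Ward identities}

For $v\in V$ define
\[
\begin{aligned}
 \varphi(v)&=\langle v_3^*,Y(v,2)\cY(v_2,1)v_1\rangle,\\
 \Psi_{i,v}(x)&=\langle v_3^*,Y(U_i,x)Y(v,2)\cY(v_2,1)v_1\rangle.
\end{aligned}
\]
These expressions denote values of the rational functions to which the
matrix coefficients converge \cite{FHL}. The functional $\varphi$ is
nonzero on the vacuum by Lemma~\ref{lem:nonzero}. The function
$\Psi_{i,v}$ is regular outside $\{0,1,2\}$, and
\begin{equation}\label{eq:local}
\begin{aligned}
 \Psi_{i,v}(x)&=\textstyle\sum_n\varphi((U_i)_{(n)}v)(x-2)^{-n-1}&&\text{near }x=2,\\
 \Psi_{i,v}(x)&=\epsilon_i(P_1)\varphi(v)x^{-i}+O(x^{1-i})&&\text{near }x=0,\\
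 \Psi_{i,v}(x)&=\epsilon_i(P_3)\varphi(v)x^{-i}+O(x^{-i-1})&&\text{near }x=\infty.
\end{aligned}
\end{equation}
At $x=1$ it has at most a simple pole, by Lemma~\ref{lem:pole}. For
$i=1$ the residue there is $\epsilon_1(P_2)\varphi(v)$.

For a rational function $g$, define an operator on $V$ by
\[
 T_i[g]\,v=\Res_{\xi=0}\,g(2+\xi)\,Y(U_i,\xi)v.
\]
It does not depend on the triple, and
$\varphi(T_i[g]v)=\Res_{x=2}g(x)\Psi_{i,v}(x)$. Set
\[
 O=(U_1)_{(-1)}V+\sum_{i=1}^N\sum_{n\geq3}T_i\bigl[x^i(x-1)(x-2)^{-n}\bigr]V.
\]

\begin{proposition}\label{prop:lower}
The functionals $\varphi$ attached to the triples in $\mathcal T$
vanish on $O$ and are linearly independent. Consequently,
\begin{equation}\label{eq:lower}
 \frac1N\binom{M+2N-1}{2N-1}\leq\dim V/O\leq\dim V/C.
\end{equation}
\end{proposition}
\begin{proof}
For $n\geq3$, the function $x^i(x-1)(x-2)^{-n}\Psi_{i,v}(x)$ is regular
at $0$ and $1$, and it is $O(x^{-2})$ at infinity. Its residue at $2$
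is therefore zero. Applying the residue theorem to
$(x-2)^{-1}\Psi_{1,v}(x)$ gives
\[
 \varphi((U_1)_{(-1)}v)
 =\Bigl(\tfrac12\epsilon_1(P_1)+\epsilon_1(P_2)\Bigr)\varphi(v)=0,
\]
by the choice of charges in \eqref{eq:modules}. Thus $\varphi(O)=0$.

In the same way, \eqref{eq:local} gives
\[
\begin{aligned}
 \varphi\circ T_i\bigl[x^{i-1}(x-1)(x-2)^{-2}\bigr]&=\tfrac14\epsilon_i(P_1)\,\varphi,\\
 \varphi\circ T_i\bigl[x^{i}(x-1)(x-2)^{-2}\bigr]&=\epsilon_i(P_3)\,\varphi.
\end{aligned}
\]
So the functionals are nonzero joint eigenvectors of one family of
operators on $V^*$. By Lemma~\ref{lem:count} their joint eigenvalues
are distinct. Hence they are linearly independent, which proves the
first inequality in \eqref{eq:lower}.

For homogeneous $v$, the vector $T_i[x^i(x-1)(x-2)^{-n}]v$ equals
$2^i(U_i)_{(-n)}v$ plus terms of smaller conformal weight. Let $E$ be a
graded complement of $C$ in $V$. Induction on the weight gives
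$V=E+O$, and the second inequality follows.
\end{proof}

\section{The vacuum character and the canonical map}\label{sec:proofs}

The boundary character formula of Kac and Wakimoto
\cite[(9)--(11)]{KW}, for the principal nilpotent element of $\fsl_N$,
gives
\begin{equation}\label{eq:character}
 H_V(q)=\frac{H_W(q)}{(q;q)_\infty}
 =Z(q)\prod_{r\geq1}\prod_{i=1}^{N-1}\prod_{a=-i}^i\bigl(1-q^{rp-a}\bigr).
\end{equation}

\begin{lemma}\label{lem:character}
We have $H_V(q)\equiv\Gamma(q)\Pi(q)\pmod{q^{2M+3}}$.
\end{lemma}
\begin{proof}
The factors of \eqref{eq:character} with $r\geq2$ have exponents at
least $2p-N+1\geq2M+3$. Among those with $r=1$, the smallest exponent
is $M+1$, and it occurs only once. So a product of two of these powers
of $q$ has exponent at least $2M+3$. Finally,
\[
 \sum_{i=1}^{N-1}\sum_{a=-i}^iq^{p-a}=q^{M+1}[N-1]_q[N+1]_q.
\]
The assertion now follows from Lemma~\ref{lem:expansion}.
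\end{proof}

The Li filtration of $V=W\otimes\cH$ is the tensor product of the Li
filtrations, and $\pi_{\cH}$ is an isomorphism. With
$h_n=\partial^nh/n!$, we therefore have
\begin{equation}\label{eq:kernel}
 \ker\pi_V=\ker\pi_W\otimes\C[h_0,h_1,\dots].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\pi_V$ is surjective and preserves conformal weight,
$H_{\ker\pi_V}=H_{J_\infty R_V}-H_V$. By \eqref{eq:free} and
Proposition~\ref{prop:bound},
\[
 0\leq H_{\ker\pi_V}\leq[N]_q!\,H_{\ker\pi_V}
 \leq[N]_q!\,(\Gamma\,\Pi-H_V).
\]
By Lemma~\ref{lem:character}, the last series is divisible by
$q^{2M+3}$. Hence $\ker\pi_V$ vanishes in weights at most $2M+2$. By
\eqref{eq:kernel}, so does $\ker\pi_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Multiplication by $a_{i,n}$ on $\gr^FV$ is induced by the mode
$(U_i)_{(-n-1)}$. Thus we have graded surjections
\begin{equation}\label{eq:chain}
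 G\twoheadrightarrow\gr^FV\big/\pi_V\bigl(\mathfrak d+(a_{1,0})\bigr)
 \twoheadrightarrow\gr^F(V/C).
\end{equation}
Propositions~\ref{prop:bound} and~\ref{prop:lower} give
\[
 \frac1N\binom{M+2N-1}{2N-1}\leq\dim V/C\leq\dim G
 \leq\frac1N\binom{M+2N-1}{2N-1}.
\]
So both maps in \eqref{eq:chain} are bijective, and
$H_{V/C}=H_G=\Gamma$. This proves \eqref{eq:Gamma}.

It remains to remove the relation $a_{1,0}=0$. Put
$G'=J_\infty R_V/\mathfrak d$, and let $K\subset G'$ be the image of
$\ker\pi_V$. We have just shown that $K\subset a_{1,0}G'$.

Consider the derivation $D=\partial/\partial h_0$ of
$J_\infty R_V=J_\infty R_W\otimes\C[h_0,h_1,\dots]$. It preserves
$\ker\pi_V$ by \eqref{eq:kernel}. The identity $A(x)=\bar A(x+h)$ shows
that $DA(x,t)=\partial_xA(x,t)$. Hence $D$ preserves $\mathfrak d$, and
$Da_{1,0}=N$. As $D$ lowers the weight by one, the sum
\[
 e=\sum_{r\geq0}\frac{(-a_{1,0}/N)^r}{r!}D^r
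\]
is finite on each element and defines an algebra endomorphism of $G'$.
It kills $a_{1,0}$ and fixes $\ker D$ pointwise.

Suppose that $K\neq0$, and take a nonzero homogeneous $u\in K$ of least
weight. Then $Du=0$, so $e(u)=u$. On the other hand $u\in a_{1,0}G'$,
so $e(u)=0$. This contradiction shows that $K=0$, that is,
$\ker\pi_V\subset\mathfrak d$.
\end{proof}

\begin{remark}
The proof also shows that both inequalities in \eqref{eq:lower} are
equalities. So the functionals of Section~\ref{sec:blocks} form a basis
of $(V/O)^*$, and the dimension does not change on passing from $V/O$
to its degeneration $V/C$.
\end{remark}

\begin{remark}
The bound \eqref{eq:free} cannot give more than Theorem~\ref{thm:main}.
For $N\geq3$, keeping one more term in the proofs of
Lemmas~\ref{lem:expansion} and~\ref{lem:character} shows that
\[
 \Gamma\,\Pi-H_V=(M+1)q^{2M+3}+O(q^{2M+4}).
\]
From that weight on, one needs relations of $J_\infty R_V$ that lie in
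$\mathfrak d$. Whether $\pi_W$ is injective in all weights is left open.
\end{remark}

\end{document}
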